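\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thrm]{Definition}
\newtheorem{remark}[thrm]{Remark}
\newtheorem{example}[thrm]{Example}
\numberwithin{equation}{section}

\newcommand{\bb}{\mathbb}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\conv}{conv}

\title[Triangulating matroid polytopes by basis exchange]{A Unimodular Triangulation of the Matroid Base Polytope from the Exchange Axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Backman and Liu that matroid base polytopes admit regular unimodular triangulations. The heights come from one explicit quadratic form, and the proof needs only the basis exchange axiom and the pigeonhole principle. Adding a sum of squares to the form triangulates all integral generalized permutahedra.
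\end{abstract}

\maketitle

\section{Introduction}

Unimodular triangulations of matroid base polytopes are of interest for two main reasons. The first is algebraic. A regular unimodular triangulation gives a squarefree initial ideal of the toric ideal \cite{Stu96}, and the toric ideals of matroids are the subject of conjectures of White \cite{Whi80}. Herzog and Hibi \cite{HH02} asked whether these ideals have quadratic Gr\"obner bases, which would require a triangulation that is also flag. The Fano matroid is now known to be a counterexample \cite{BCLLM26,DFMR26}.

The second reason concerns lattice points. The $h$-vector of a unimodular triangulation is the $h^*$-vector of the polytope \cite{BM85,Sta80}. Such a triangulation also writes each lattice point of a dilate of the base polytope as a nonnegative integer combination of affinely independent bases. Gijswijt and Regts \cite{GR12} had established this last property by other means.

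Haws \cite{Haw09} conjectured that matroid base polytopes have unimodular triangulations, and Backman and Liu \cite{BL25} proved that they have regular ones. Their proof triangulates the deletion and the contraction of an element and joins the results. The join relies on the description of the edges and faces of a matroid polytope, a functional generic for the resonance arrangement, the total unimodularity of the vectors $e_i-e_j$, a lemma on complementary sublattices, and the perturbation theory of regular subdivisions. Vall\'ee \cite{Val26} has adapted this method to obtain dyadic triangulations of delta-matroid polytopes. We know of no other method that covers all matroids.

In this note we prove the theorem of Backman and Liu with none of these tools. We show that the quadratic form
\[
\sum_{1\le j<k\le n} 2^{j-1}\epsilon^k x_jx_k, \qquad 0<\epsilon\le \frac{1}{n2^n},
\]
induces a unimodular triangulation for every matroid on $n$ elements. The argument stays inside a single face of the subdivision and shows that every integer-valued function on its vertices is affine with integer coefficients. This proves at once that the face is a simplex and that it is unimodular. The idea of ordering the ground set and using one scale of heights per element is taken from \cite{BL25}; see Remark~\ref{compare} for a comparison. The whole proof consists of Lemmas~\ref{criterion} and~\ref{exchange} and the proof of Theorem~\ref{main}. Afterwards we recover the extensions in \cite{BL25} to generalized permutahedra and independence polytopes.

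\section{Preliminaries}

Background on matroids and on triangulations can be found in \cite{Oxl11} and \cite{DRS10}. We write $[n]=\{1,\dots,n\}$ with $n\ge1$, and $e_1,\dots,e_n$ for the standard basis of $\bb R^n$. For $x\in\bb R^n$ and $S\subseteq[n]$ we put $x_S=\sum_{i\in S}x_i$. Subsets of $[n]$ are identified with their indicator vectors.

\begin{definition}
A \emph{matroid} $M$ on $[n]$ is given by a nonempty family $\mc B$ of subsets of $[n]$, its \emph{bases}, obeying the \emph{exchange axiom}: whenever $B,B'\in\mc B$ and $i\in B\setminus B'$, some $j\in B'\setminus B$ has $B-i+j\in\mc B$. Its \emph{base polytope} is $P_M=\conv(\mc B)\subset\bb R^n$.
\end{definition}

The axiom forces all bases to have the same size. The next lemma is a form of the standard exchange property behind the greedy algorithm \cite{Edm71}.

\begin{lem}\label{exchange}
Let $B,B'$ be bases and let $L\subseteq[n]$ satisfy $|B\cap L|<|B'\cap L|$. Then $B-i+j$ is a basis for some $i\in B\setminus B'$ and $j\in B'\setminus B$ with $i\notin L$ and $j\in L$.
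\end{lem}

\begin{proof}
If some element of $B'\setminus B$ lies outside $L$, exchange it out of $B'$ for an element of $B\setminus B'$. This shrinks both $B'\setminus B$ and $B\setminus B'$ and does not decrease $|B'\cap L|$. So we may assume $B'\setminus B\subseteq L$. Since $|B|=|B'|$ and $|B\cap L|<|B'\cap L|$, some $i\in B\setminus B'$ lies outside $L$. The exchange axiom now supplies $j\in B'\setminus B\subseteq L$.
\end{proof}

\begin{definition}
Let $V\subset\bb Z^n$ be finite and let $h:V\to\bb R$. An \emph{$h$-face} of $V$ is the set of minimizers on $V$ of $h(x)+\langle c,x\rangle$, for some $c\in\bb R^n$. The convex hulls of the $h$-faces are the projections of the lower faces of $\conv\{(x,h(x)):x\in V\}$. They form the \emph{regular subdivision} of $\conv(V)$ \emph{induced} by $h$.
\end{definition}

\begin{definition}
Points $v_0,\dots,v_d\in\bb Z^n$ are the vertices of a \emph{unimodular simplex} if the vectors $v_i-v_0$, $1\le i\le d$, form a $\bb Z$-basis for the lattice of integer points in their real span. A subdivision into unimodular simplices is a \emph{unimodular triangulation}.
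\end{definition}

Call a function on a set $\sigma\subset\bb Z^n$ \emph{integral affine} if it agrees on $\sigma$ with $a_0+a_1x_1+\dots+a_nx_n$ for some integers $a_i$. These functions form a group under addition. We use the following standard criterion.

\begin{lem}\label{criterion}
If every function from $\sigma=\{v_0,\dots,v_d\}\subset\bb Z^n$ to $\bb Z$ is integral affine, then $\sigma$ is the vertex set of a unimodular simplex.
\end{lem}

\begin{proof}
For $1\le i\le d$, let $\ell_i$ be the linear part of an affine function with integer coefficients that equals $1$ at $v_i$ and $0$ on the rest of $\sigma$. If $z=\sum_{j=1}^d\lambda_j(v_j-v_0)$ with real $\lambda_j$, then $\lambda_i=\ell_i(z)$. Hence $z=0$ forces all $\lambda_i=0$, and $z\in\bb Z^n$ forces all $\lambda_i\in\bb Z$.
\end{proof}

\section{A prefix triangulation}

Fix $0<\epsilon\le 1/(n2^n)$ and define
\[
t_k(x)=\sum_{j<k}2^{j-1}x_j, \qquad\qquad h(x)=\sum_{k=1}^n\epsilon^k\,t_k(x)\,x_k.
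\]
For $x\in\{0,1\}^n$, the integer $t_k(x)$ encodes the \emph{prefix} $(x_1,\dots,x_{k-1})$ in binary, and $0\le t_k(x)<2^{k-1}$.

\begin{thrm}\label{main}
For every matroid $M$ on $[n]$, the function $h$ induces a unimodular triangulation of $P_M$. In particular, $P_M$ admits a regular unimodular triangulation.
\end{thrm}

Here is the idea. Regard $h(x)+\langle c,x\rangle$ as the cost of a basis. Once the prefix $(x_1,\dots,x_{k-1})$ is fixed, the cost is linear up to a small error, and the prefix affects the price of the element $k$ alone. Cheapest bases with a common prefix must contain equally many elements priced below any wide gap in the prices. We place such a gap between two consecutive possible prices of $k$. The resulting count is a linear function plus one nonlinear term, and that term is the one we need to control.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\sigma$ be the set of bases minimizing $f(x)=h(x)+\langle c,x\rangle$, where $c\in\bb R^n$. We prove the following for $k=0,\dots,n$ by induction:
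\begin{center}
\emph{every function $\sigma\to\bb Z$ depending only on $x_1,\dots,x_k$ is integral affine.}
\end{center}
The case $k=0$ is clear, and the case $k=n$ gives the theorem by Lemma~\ref{criterion}.

Let $k\ge1$. For $m\in\bb Z$ put
\[
u_m(x)=\begin{cases}x_k&\text{if }t_k(x)\le m,\\ 0&\text{otherwise.}\end{cases}
\]
Then $u_m-u_{m-1}$ is the indicator function of $\{t_k(x)=m,\ x_k=1\}$. These indicators, together with the integer-valued functions of $x_1,\dots,x_{k-1}$, generate all integer-valued functions of $x_1,\dots,x_k$. So it is enough to show that each $u_m$ is integral affine on $\sigma$.

Cut the interval $[c_k+m\epsilon^k,\,c_k+(m+1)\epsilon^k]$ into $n$ equal parts. By the pigeonhole principle, the interior $(\alpha,\beta)$ of some part contains none of $c_{k+1},\dots,c_n$. Let $S=\{l>k: c_l\le\alpha\}$. We claim that
\begin{equation}\label{claim}
\text{on $\sigma$, the function $x_S+u_m(x)$ depends only on $x_1,\dots,x_{k-1}$.}
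\end{equation}
Granting this, $x_S+u_m$ is integral affine by induction, and hence so is $u_m$.

To prove \eqref{claim}, fix an integer $t$ and consider only the bases with $t_k(x)=t$, that is, those with one given prefix. Set $w_k=c_k+t\epsilon^k$, and $w_l=c_l$ for $l>k$. On these bases
\[
f(x)=\text{constant}+\sum_{l\ge k}w_lx_l+R(x),\qquad R(x)=\sum_{l>k}\epsilon^l\,t_l(x)\,x_l,
\]
and
\[
0\le R(x)<2^n\epsilon^{k+1}\le\epsilon^k/n=\beta-\alpha .
\]
We have $w_k\le\alpha$ if $t\le m$, and $w_k\ge\beta$ if $t>m$. Thus no $w_l$ lies in $(\alpha,\beta)$, and on these bases $x_S+u_m(x)=x_L$, where $L=\{l\ge k:w_l\le\alpha\}$.

Suppose that $x,y\in\sigma$ both have this prefix and that $x_L<y_L$. Lemma~\ref{exchange} gives a basis $x'=x-e_i+e_j$ with $i\notin L$ and $j\in L$, where $i$ and $j$ are coordinates in which $x$ and $y$ differ. In particular $i,j\ge k$. So $x'$ has the same prefix, $w_i\ge\beta$, and $w_j\le\alpha$. Therefore
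\[
f(x')-f(x)=(w_j-w_i)+\bigl(R(x')-R(x)\bigr)<(\alpha-\beta)+(\beta-\alpha)=0,
\]
contradicting $x\in\sigma$. This proves \eqref{claim} and the theorem.
\end{proof}

\begin{remark}\label{compare}
The heights of Backman and Liu \cite{BL25} have the form
\[
\sum_{k=1}^{n-1}\epsilon_k\,\ell_{x_1\dots x_k}(x_{k+1},\dots,x_n),
\]
where the $\epsilon_k$ decrease sufficiently fast and each difference $\ell_{s0}-\ell_{s1}$ is generic for the resonance arrangement. Vall\'ee \cite{Val26} uses a quadratic form of this kind. Our $h$ has the same shape, but each $\ell_s$ is a multiple of the next coordinate. For $n\ge3$ this violates the genericity hypothesis, so Theorem~\ref{main} is not an instance of their construction. Nor do we recover their family of triangulations.

This change of heights is what shortens the proof. In \cite{BL25} each scale changes the prices of all later elements. One must then glue faces that are optimal for two different orderings of these elements, and this is where the lattice theory enters. Here each scale moves one element through an ordering that is common to all prefixes, so one set $S$ serves them all.
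\end{remark}

We turn to the extensions. An \emph{integral generalized permutahedron} is a polytope
\[
P=\{x\in\bb R^n: x_S\le\rho(S)\text{ for all }S\subseteq[n],\ x_{[n]}=\rho([n])\},
\]
where $\rho$ is an integer-valued submodular function with $\rho(\emptyset)=0$. It is the convex hull of $V=P\cap\bb Z^n$, and $V$ has the following exchange property \cite[Chapter~4]{Mur03}: if $u,v\in V$ and $u_i>v_i$, then there is a $j$ with $u_j<v_j$ such that $u-e_i+e_j$ and $v+e_i-e_j$ both lie in $V$. As in \cite{BL25}, we reduce to matroids by passing to unit cubes.

\begin{cor}\label{genperm}
The quadratic form $q(x)=x_1^2+\dots+x_n^2+h(x)$, restricted to $P\cap\bb Z^n$, induces a unimodular triangulation of each integral generalized permutahedron $P\subset\bb R^n$.
\end{cor}

\begin{proof}
We may assume $n\ge2$. Let $\sigma$ be the set of minimizers on $V$ of $f(x)=q(x)+\langle c,x\rangle$. We first show that $\sigma$ lies in a unit cube. If not, there are $u,v\in\sigma$ and $i$ with $u_i-v_i=D\ge2$, where $D=\|u-v\|_\infty$. Choose $j$ by the exchange property, and put $d=e_j-e_i$ and $z=u-v+d$. Then $z_i=D-1$, $z_j\le0$, and $\|z\|_\infty\le D$. Expanding gives
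\begin{multline*}
f(u+d)+f(v-d)-f(u)-f(v)\\
=2(z_j-z_i)+\sum_{a<b}2^{a-1}\epsilon^b(z_ad_b+z_bd_a).
\end{multline*}
The first term is at most $-2(D-1)\le-D$. The sum is at most $2D\,h(1,\dots,1)<2D\cdot2^n\epsilon\le D$. So the left side is negative, which contradicts $u,v\in\sigma$.

Hence $\sigma\subseteq p+\{0,1\}^n$ for some $p\in\bb Z^n$. By the exchange property, $\mc B=\{x\in\{0,1\}^n:p+x\in V\}$ is the set of bases of a matroid. On $\{0,1\}^n$ the function $f(p+x)-h(x)$ is affine, because $x_a^2=x_a$ there. Thus $\sigma-p$ is an $h$-face of $\mc B$, and Theorem~\ref{main} applies.
\end{proof}

\begin{cor}
The independence polytope of a matroid, that is, the convex hull of all subsets of its bases, admits a regular unimodular triangulation.
\end{cor}

\begin{proof}
We use the embedding from \cite{BL25}. Let $r$ be the rank function. By \cite{Edm71}, the polytope is $\{x\ge0: x_S\le r(S)\text{ for all }S\subseteq[n]\}$. Adjoin the coordinate $x_0=r([n])-x_{[n]}$, which identifies $\bb Z^n$ with the lattice points of a hyperplane. The image of the polytope is the integral generalized permutahedron with $\rho(S)=r(S)$ for $0\notin S$ and $\rho(S)=r([n])$ for $0\in S$. Now apply Corollary~\ref{genperm}.
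\end{proof}

\begin{example}
Let $M$ be the uniform matroid of rank $2$ on $[4]$, so that $P_M$ is an octahedron. The basis $jk$ with $j<k$ has height $2^{j-1}\epsilon^k$. The heights of the antipodal pairs $\{12,34\}$, $\{13,24\}$ and $\{14,23\}$ sum to
\[
\epsilon^2+4\epsilon^4,\qquad \epsilon^3+2\epsilon^4,\qquad 2\epsilon^3+\epsilon^4 .
\]
The middle sum is the smallest, so the triangulation consists of the four tetrahedra around the diagonal from $13$ to $24$. On $\sigma=\{13,14,24,34\}$, the step $k=2$, $m=0$ of the proof has $u_0=(1-x_1)x_2$ and $S=\{3,4\}$. The function $x_S+u_0$ equals $2-x_1$ on $\sigma$, as \eqref{claim} predicts.
\end{example}

\end{document}
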